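\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\stab}{stab}

\begin{document}

\title{Invariant measures from chords of accelerated flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Polterovich \cite{P} proved that symplectic intersections force certain Hamiltonian flows to carry invariant measures with large rotation vectors. We give a shorter proof. Adding a large multiple of the Hamiltonian vector field to a symplectic vector field does not change its flux, so a chord between the two relevant sets persists. The invariant measure is a limit of these chords. Both its invariance and the bound on its rotation vector follow from one identity, the fundamental theorem of calculus along the chord.

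The theorem is stated in Section \ref{sec-1}, and Section \ref{sec-disc} compares the argument with earlier ones. The proof takes three paragraphs at the start of Section \ref{sec-proof} and is independent of everything after it. The rest of that section recovers the version for Poisson bracket invariants.

Section \ref{sec-periodic} treats time-periodic Hamiltonians and open manifolds in the same way.

\section{Non-displaceable pairs and rotation vectors}\label{sec-1}

Let $(M,\omega)$ be a closed symplectic manifold. The Hamiltonian vector field $\sgrad F$ of a function $F$ is given by $i_{\sgrad F}\,\omega=-dF$. If a Borel probability measure $\mu$ is invariant under the flow of a vector field $v$, its {\it rotation vector} $\rho(\mu,v)\in H_1(M,\R)$ is Schwartzman's asymptotic cycle \cite{Schw}:
$$\langle[\alpha],\rho(\mu,v)\rangle=\int\alpha(v)\,d\mu\qquad\text{for all closed $1$-forms }\alpha .$$

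All paths of symplectomorphisms below start at the identity. The velocity field of such a path $\{\psi_t\}_{t\in[0,1]}$ is $\omega$-dual to a family of closed $1$-forms $\lambda_t$, and $\Flux\{\psi_t\}=\int_0^1[\lambda_t]\,dt\in H^1(M,\R)$. The {\it Hamiltonian} diffeomorphisms are the endpoints of paths of zero flux (see \cite[Chapter 10]{MS}). If a second path $\{\theta_t\}$ has forms $\beta_t$, then $\{\theta_t^{-1}\psi_t\}$ has forms $\theta_t^*(\lambda_t-\beta_t)$. Hence
\begin{equation}\label{eq-flux}
\Flux\{\theta_t^{-1}\psi_t\}=\Flux\{\psi_t\}-\Flux\{\theta_t\}.
\end{equation}

Consider compact sets $X,Y\subset M$ and a path of symplectomorphisms $\{\psi_t\}_{t\in[0,1]}$ such that
\begin{itemize}
\item[(P1)] the image of $Y$ under any Hamiltonian diffeomorphism meets $X$;
\item[(P2)] the set $X':=\psi_1(Y)$ does not meet $X$.
\end{itemize}
Write $a$ for the flux of $\{\psi_t\}$.

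\begin{thm}[{\cite[Theorem 1.1]{P}}]\label{thm-main}
Suppose that $F\in C^\infty(M)$ satisfies $F\le 0$ on $X$ and $F\ge 1$ on $X'$. Then some Borel probability measure $\mu$, invariant under the Hamiltonian flow of $F$, satisfies
$$\langle a,\rho(\mu,\sgrad F)\rangle\ge 1 .$$
\end{thm}

In \cite{P} the left-hand side is stated with an absolute value, although the argument there also gives the sign. The whole proof can be seen in the following example.

\begin{exam}
On $\T^2=\R^2/\Z^2$ with $\omega=dp\wedge dq$, take $X=Y=\{p=0\}$ and let $\psi_t$ be the flow of $w=\frac12\partial_p$. Then $X'=\{p=\frac12\}$ and $a=\frac12[dq]$. For $F=\sin^2\pi p$ we have $v:=\sgrad F=F'(p)\,\partial_q$. The trajectory of $w+nv$ issuing from the origin is
$$p=t/2,\qquad q=2n\sin^2(\pi t/2),\qquad t\in[0,1].$$
It goes from $X$ to $X'$ for every $n$, winding $2n$ times on the way. As $n\to\infty$, these spirals equidistribute to the measure $\mu=2\,dp\,dq$ on the annulus $\{0\le p\le\frac12\}$. This measure is invariant under the flow of $v$, and $\langle a,\rho(\mu,v)\rangle=\int_0^{1/2}F'(p)\,dp=1$.
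\end{exam}

\section{Averaging vs.\ acceleration}\label{sec-disc}

The simplest earlier proof of Theorem \ref{thm-main} known to us is the one in \cite{P}. It replaced a previous argument based on Sullivan's cycles \cite{Sul}, and it has two stages. In the first, a flux argument shows that the flow of any closed form in the class $a$ has a chord from $X$ to $X'$. This gives a lower bound for a Poisson bracket invariant of the type introduced in \cite{BEP}. In the second stage, suggested by Entov, the bound is applied to the averaged forms $\frac1T\int_0^T\phi_t^*\alpha\,dt$, where $[\alpha]=a$ and $\phi_t$ is the flow of $F$. The bracket of $F$ with an averaged form is identified with a Birkhoff average, a point where it is large is selected, and the Krylov--Bogolyubov procedure is applied to the $\phi_t$-orbit of that point.

We keep the flux argument, which is taken from \cite[Proposition 3.1]{P}, and apply it only to the forms
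$$\alpha-n\,dF,\qquad n=1,2,\dots$$
Their chords are already almost invariant under $\phi_t$. So the bracket invariant, the averaged forms, the identification with Birkhoff averages and the second family of orbits all drop out. The saving is greatest for time-periodic Hamiltonians. There the proof in \cite{P} has eight steps, which include showing that the averaged forms have complete flows and that the selected orbits stay in a compact part of the extended phase space.

After a rescaling of time, our chords become long orbits of a small perturbation of $\sgrad F$. That such orbits accumulate on invariant measures is a familiar variant of the Krylov--Bogolyubov argument. In a closely related setting it appears in Vichery's paper \cite[Lemma 5.3]{Vic}. That paper and those of Viterbo \cite{Vit} and Bisgaard \cite{B} use spectral invariants to obtain finer information on rotation vectors, for cotangent bundles or for suitable Lagrangian submanifolds. As far as we know, the use of the forms $\alpha-n\,dF$ to prove Theorem \ref{thm-main} is new.

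\section{Chords of accelerated flows}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose a closed $1$-form $\alpha$ in the class $a$, define $w$ by $i_w\omega=\alpha$, and put $v=\sgrad F$. Then
$$dF(v)=0,\qquad dF(w)=\omega(w,v)=\alpha(v).$$
For a positive integer $n$, the flow $\{\theta_t\}_{t\in[0,1]}$ of $w+nv$ has flux $[\alpha-n\,dF]=a$. By \eqref{eq-flux} the map $\theta_1^{-1}\psi_1$ is Hamiltonian, so $\theta_1^{-1}(X')$ meets $X$ by (P1). In other words, $w+nv$ has a trajectory $\gamma_n:[0,1]\to M$ from $X$ to $X'$.

Let $\mu_n$ be the image of Lebesgue measure on $[0,1]$ under $\gamma_n$, and let the probability measure $\mu$ be a weak limit of a subsequence of the $\mu_n$. For every $G\in C^\infty(M)$,
\begin{equation}\label{eq-key}
\int dG(w)\,d\mu_n+n\int dG(v)\,d\mu_n=G(\gamma_n(1))-G(\gamma_n(0)).
\end{equation}

Taking $G=F$ gives $\int\alpha(v)\,d\mu_n\ge1$, and therefore $\int\alpha(v)\,d\mu\ge1$. Dividing \eqref{eq-key} by $n$ and passing to the limit gives $\int dG(v)\,d\mu=0$ for every $G$. Hence $\mu$ is invariant under the flow $\phi_t$ of $v$, because
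\[
\frac{d}{dt}\int G\circ\phi_t\,d\mu=\int d(G\circ\phi_t)(v)\,d\mu=0 .\qedhere
\]
\end{proof}

\medskip
The same identity also yields the formulation of \cite{P} in terms of Poisson brackets. For disjoint closed sets $X,X'\subset M$ and a class $a\in H^1(M,\R)$, put
$$pb^a(X,X')=\inf_{G,\beta}\ \max_M|\beta(\sgrad G)| .$$
Here $\beta$ runs over closed forms in the class $a$, and $G$ runs over smooth functions with $G\le0$ on $X$ and $G\ge1$ on $X'$.

\begin{thm}[{\cite[Theorem 3.2]{P}}]\label{thm-pb}
Let $p:=pb^a(X,X')$ be positive.
\begin{itemize}
\item[(i)] If $F\in C^\infty(M)$, $F\le0$ on $X$ and $F\ge1$ on $X'$, then the flow of $F$ has an invariant probability measure $\mu$ with $|\langle a,\rho(\mu,\sgrad F)\rangle|\ge p$.
\item[(ii)] If $\theta_t$ is the flow of a vector field $u$ such that $i_u\omega$ is closed and lies in the class $a$, then $\theta_t(X)$ meets $X'$ for some $t$ with $|t|\le1/p$.
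\end{itemize}
\end{thm}

\begin{proof}
For (ii) we follow \cite[Section 4.1]{BEP}. If it fails, then by compactness there is $\tau>1/p$ such that $\theta_t(X)\cap X'=\emptyset$ for $|t|\le\tau$. The compact sets swept out by $X$ and by $X'$ during the time interval $[0,\tau]$ are then disjoint. Take a smooth $g:M\to[0,1]$ equal to $0$ on the first and to $1$ on the second. The function $G=\frac1\tau\int_0^\tau g\circ\theta_t\,dt$ equals $0$ on $X$ and $1$ on $X'$, and
$$|(i_u\omega)(\sgrad G)|=|dG(u)|=|g\circ\theta_\tau-g|/\tau\le1/\tau<p .$$
This contradicts the definition of $p$.

For (i), take $\alpha,v,w$ as before and apply (ii) to $u=w+nv$. We get a trajectory with $\gamma_n(0)\in X$, $\gamma_n(\tau_n)\in X'$ and $0<|\tau_n|\le1/p$. Let $\mu_n$ be the image under $\gamma_n$ of normalized Lebesgue measure on the interval between $0$ and $\tau_n$. Then \eqref{eq-key} holds with right-hand side $\big(G(\gamma_n(\tau_n))-G(\gamma_n(0))\big)/\tau_n$. The choice $G=F$ gives
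$$\max_M|\alpha(v)|\ \ge\ \Big|\int\alpha(v)\,d\mu_n\Big|\ \ge\ \frac1{|\tau_n|}\ \ge\ p .$$
In particular, the right-hand side of \eqref{eq-key} is bounded in $n$ for each $G$. As before, any weak limit point of the $\mu_n$ is invariant, and it satisfies the required inequality.
\end{proof}

\begin{rem}
The measure constructed in \cite{P} lies on a single energy level. The one in our proof of Theorem \ref{thm-main} is spread over many. Indeed, pass to a further subsequence along which $F(\gamma_n(0))\to c_0\le0$ and $F(\gamma_n(1))\to c_1\ge1$. Taking $G=h\circ F$ in \eqref{eq-key} gives
$$\int h'(F)\,\alpha(v)\,d\mu=h(c_1)-h(c_0)\qquad\text{for all }h\in C^\infty(\R).$$
Thus $F$ pushes the signed measure $\alpha(v)\,\mu$ forward to Lebesgue measure on $[c_0,c_1]$. In particular, the support of $\mu$ meets every level $\{F=c\}$ with $0\le c\le1$.
\end{rem}

\section{Time-periodic Hamiltonians}\label{sec-periodic}

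From now on $M$ may be open. Let $S^1=\R/\Z$, let $F\in C^\infty(M\times S^1)$ have compact support, and put $F_s=F(\cdot,s)$ and $v_s=\sgrad F_s$. The flow $\phi_t$ of this time-dependent field satisfies $\phi_{t+1}=\phi_t\phi$, where $\phi=\phi_1$. A compactly supported $\phi$-invariant probability measure $\mu$ has a rotation vector given by
$$\langle[\alpha],\rho(\mu,\phi)\rangle=\int_0^1\!\!\int\alpha(v_s)(\phi_sy)\,d\mu(y)\,ds .$$

Equip $N=M\times T^*S^1$ with the form $\omega+dr\wedge ds$, where $r\in\R$ and $s\in S^1$. For $A\subset M$ write $\stab(A)=A\times\{r=0\}$. Consider compact sets $X,Y\subset M$ and a closed $1$-form $\alpha$ on $M$ such that
\begin{itemize}
\item[(Q1)] the image of $\stab(Y)$ under the time-one map of any compactly supported Hamiltonian on $N$ meets $\stab(X)$;
\item[(Q2)] the field $w$ defined by $i_w\omega=\alpha$ has a complete flow $\psi_t$, and $X':=\psi_1(Y)$ does not meet $X$.
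\end{itemize}

\begin{thm}[{\cite[Theorem 4.1]{P}}]\label{thm-periodic}
Suppose that $F_s\le0$ on $X$ and $F_s\ge1$ on $X'$ for all $s$. Then some compactly supported $\phi$-invariant Borel probability measure $\mu$ satisfies $\langle[\alpha],\rho(\mu,\phi)\rangle\ge1$.
\end{thm}

As in \cite{P}, we use the suspended Hamiltonian $H=F(x,s)+r$ on $N$. The coordinate $r$ is needed only to find the chords, and we discard it before taking a limit.

\begin{proof}
Extend $w$ and $\psi_t$ to $M\times S^1$ and to $N$, trivially in the added variables. On $M\times S^1$ consider the field $V=v_s+\partial_s$ and the compactly supported function $f=\alpha(v_s)$. Then
$$\sgrad H=V-(\partial_sF)\,\partial_r,\qquad dH(w)=f .$$

\medskip\noindent
{\sc Step 1: Chords.} The field $w+nV$ is complete, since outside a compact set it equals the complete field $w+n\partial_s$. As $\partial_sF$ is bounded, $w+n\sgrad H$ has a complete flow $\theta_t$ on $N$. The path $\psi_t^{-1}\theta_t$, $t\in[0,1]$, is generated by the Hamiltonian $nH\circ\psi_t$. Multiply this Hamiltonian by a compactly supported function equal to $1$ near the compact set swept out by $\stab(X)$. This does not change the motion of $\stab(X)$. So (Q1), applied to the inverse of the resulting time-one map, shows that $\psi_1^{-1}\theta_1(\stab(X))$ meets $\stab(Y)$.

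Thus $w+n\sgrad H$ has a trajectory going from $\stab(X)$ to $\stab(X')$ in time $1$. Along it, $H$ has derivative $f$ and increases by at least $1$. Its projection to $M\times S^1$ is a trajectory of $w+nV$, and the image $\sigma_n$ of Lebesgue measure under this projected trajectory satisfies $\int f\,d\sigma_n\ge1$.

\medskip\noindent
{\sc Step 2: The limit.} A subsequence of the $\sigma_n$ converges, on compactly supported continuous functions, to a measure $\sigma$ of mass at most $1$. We have $\int f\,d\sigma\ge1$. Identity \eqref{eq-key}, with $V$ in place of $v$ and with compactly supported $G$, shows as before that $\sigma$ is invariant under the flow $g_t$ of $V$.

Let $K\subset M$ be the projection of the support of $F$. All $\phi_t$ fix the points outside $K$, so the compact set $K\times S^1$ is invariant. It contains the support of $f$, so its $\sigma$-measure lies in $(0,1]$. After restricting $\sigma$ to it and normalizing, we may assume that $\sigma$ is an invariant probability measure on $K\times S^1$ with $\int f\,d\sigma\ge1$.

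\medskip\noindent
{\sc Step 3: Return to $M$.} This is the usual description of invariant measures of a suspension, also used in \cite{P}. Identify $K\times[0,1)$ with $K\times S^1$ by the Borel bijection $(y,s)\mapsto(\phi_sy,s)$. In these coordinates $g_t(y,s)=(y,s+t)$ as long as $0\le s+t<1$, and $g_1(y,s)=(\phi y,s)$.

By the first formula, for each Borel set $E\subset K$ the measure $I\mapsto\sigma(E\times I)$ gives equal mass to half-open intervals of equal length. It is therefore a multiple $\mu(E)$ of Lebesgue measure. Hence $\sigma=\mu\otimes ds$ for a probability measure $\mu$ on $K$. By the second formula $\mu$ is $\phi$-invariant. Finally,
\[
\langle[\alpha],\rho(\mu,\phi)\rangle=\int_0^1\!\!\int f(\phi_sy,s)\,d\mu(y)\,ds=\int f\,d\sigma\ge1 .\qedhere
\]
\end{proof}

\begin{rem}
For an autonomous compactly supported $F$ on an open manifold, no stabilization is needed. Assume (Q2), and assume (P1) for compactly supported Hamiltonians. Steps 1 and 2 then apply on $M$ itself, with $F$ in place of $H$ and $\sgrad F$ in place of $V$. They give the conclusion of Theorem \ref{thm-main} with a compactly supported measure. This is the extension stated in \cite[Remark 3.4]{P}, whose hypothesis becomes (P1) for $Y=\psi_1^{-1}(X')$ after conjugation by $\psi_1$.
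\end{rem}

\end{document}
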